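\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title{Poincar\'e--Steklov integral equations of arbitrary degree:
solution by the Euler top and unsolvability in classical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{14cm}{\small
The spectral problem for the Poincar\'e--Steklov equation with a rational
parameter of any degree $n$ is solved by one explicitly specified trajectory of
a nonautonomous Euler top in $so(2n)$. New transcendents are shown to be
unavoidable. The eigenfunctions are given by quadratures only for $n=2$, and by
differential equations of the second order only for $n\le4$. Starting from
$n=3$, no differentially algebraic formula gives the eigenvalues.}
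\end{center}

\section{Introduction}

We ask how explicitly one can solve the Poincar\'e--Steklov (PS) equation
\begin{equation}\label{PS}
\lambda\;V.p.\!\int_I\frac{u(z)\,dz}{z-x}
-V.p.\!\int_I\frac{u(z)\,dR(z)}{R(z)-R(x)}=const,
\qquad I:=[-1,1],\quad -1<x<1 .
\end{equation}
Here $\lambda$ is the spectral parameter and $R$ is a smooth function with
$0<|R'|<\infty$ on $I$. When $R$ is a real rational function of degree $n\ge2$,
the equation is called PS-$n$.

\paragraph{Spectral Boundary Value Problem.}
Let two plane domains meet along an arc. A function on the arc extends
harmonically to each domain, with zero values on the rest of the boundary. The
critical values of the ratio of the two Dirichlet integrals govern the
convergence of domain decomposition methods. After both domains are mapped to a
half-plane, the critical points are described by (\ref{PS}), with $R$ the
transition between the two boundary coordinates \cite{B10}.

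\paragraph{Known Results.}
The theory of (\ref{PS}) is due to A.~B.~Bogatyrev. The eigenvalues are positive
and tend to $1$, and the eigenfunctions form a basis of $H^{1/2}_{00}(I)$
\cite{B0}. For $n=2$ the eigenfunctions are sines of an elliptic integral, and
$\lambda_m=1+1/\cosh 2\pi\tau m$, where $\tau$ is a ratio of complete elliptic
integrals \cite{B98}. The equation is equivalent to a Riemann monodromy problem,
which in several cases is solved in elliptic functions \cite{B00}. For $n=3$ it
reduces to projective structures in genus two \cite{B01}. If moreover the
critical values are real and distinct, the so-called antisymmetric
eigenfunctions are represented by conformal maps onto explicitly sewn pairs of
pants \cite{B09,B10}. We know of no solution of the general equation of any
higher degree.

\paragraph{The Question.}
The programme stated in \cite{B09,B10} is to represent the eigenpairs
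constructively and to determine the nature of the functions that appear. It is
suggested there that new transcendents are needed. We treat both the
representation and its necessity, in all degrees.

\paragraph{Brief Description of the Result.}
Our only assumption is that at least one of the numbers $R(\pm1)$ is not a
critical value of $R$. Critical points may be complex or multiple.

To $R$ we attach a quadratic ordinary differential equation for a skew-symmetric
$2n\times2n$ matrix. The spectral parameter enters only through an explicit
initial condition. The trajectory gives the spectral determinant and a complete
system of eigenfunctions (Theorem \ref{T1}), and its poles count the eigenvalues.

Next we prove an analogue of the Abel--Ruffini theorem. Every eigenfunction has
differential Galois group $O_n(\C)$. It follows that from degree five on no
eigenfunction can be expressed through projective structures, or through any
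chain of second order equations, linear or not (Theorem \ref{T2}). Finally, the
formula for $\lambda_m$ above has no differentially algebraic counterpart for
$n\ge3$ (Theorem \ref{T3}).

\paragraph{Sources of the Method.}
Solving an integral equation by moving an end of the segment is M.~G.~Krein's
idea \cite{Kr}. Isomonodromic equations for Fredholm determinants go back to
\cite{JMMS}; see also \cite{TW,HI}. The top itself is Dubrovin's equation from
the theory of Frobenius manifolds \cite{Du}, and the matrix $Z$ in our initial
condition is the one attached there to a branched covering; see also \cite{KK}.
The functional equation, its monodromy matrices and the invariant form $J$ come
from \cite{B00,B01}.

\section{Space of PS-$n$ Equations}

\subsection{Gauge Transformations}
Equation (\ref{PS}) is not affected when $R$ is followed by a real
linear-fractional map without a pole on $R(I)$. We may also replace $x$ by $-x$.
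So throughout the paper
\begin{equation}\label{norm}
R'>0\ \text{on } I,\qquad R(I)=[0,T],\qquad
0\ \text{and}\ \infty\ \text{are not critical values of }R .
\end{equation}
We write $y=R(x)$ and
\[
\kappa:=\frac1{\lambda-1},\qquad \nu:=\frac{\lambda}{\lambda-1}.
\]
The two integrals in (\ref{PS}) are denoted by $Hu$ and $H_Ru$. Further,
\[
\mathcal Cu(x):=\int\frac{u(z)\,dz}{z-x},\qquad
R_*\Phi(y):=\sum_{R(x)=y}\Phi(x),\qquad
\langle u,v\rangle:=\int uv\,dx .
\]
Expanding $R'(z)/(R(z)-y)$ in partial fractions shows that $R_*\mathcal Cu$ is,
up to an additive constant, the Cauchy integral of $u\circ R^{-1}$.

\subsection{Location of the Spectrum}
Put $\Lambda u:=-(Hu)'$ and $\DD(u):=\langle\Lambda u,u\rangle$. For real $u$ the
Dirichlet integral of $\Phi=\mathcal Cu$ is $2\pi\DD(u)$. An eigenvalue is the
ratio of the Dirichlet integrals of $\Psi=R_*\Phi$ and $\Phi$. We fix a real
$\DD$-orthonormal basis of eigenfunctions $u_m$, with eigenvalues $\lambda_m$.

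\begin{lmm}\label{Loc}
All eigenvalues of PS-$n$ lie in $(0,1)\cup(1,n)$.
\end{lmm}
\begin{proof}
Locally $\Psi=\sum_k\Phi(x_k(y))$, where $x_k$ are the branches of $R^{-1}$. The
Cauchy--Schwarz inequality gives $\lambda\le n$, with equality only if
$(\Psi\circ R)'=n\Phi'$. But $\Psi\circ R-\Phi$ is holomorphic near $I$. So
equality would mean that $\Phi'$ has no jump on $I$, and $u=0$.

Let $\lambda=1$. Then $\Psi\circ R-\Phi$ is constant near $I$. The segment $I$ is
a connected component of $R^{-1}[0,T]$. Let $\mathcal O$ be the component of the
complement of $R^{-1}[0,T]$ which surrounds $I$. It covers
$\hat\C\setminus[0,T]$ with some degree $d$. If $d=1$, then $\mathcal O$ is
simply connected, so $\mathcal O=\hat\C\setminus I$ and $n=1$. Hence $d\ge2$. The
Dirichlet integral of $\Phi$ over $\mathcal O$ alone is $d$ times that of $\Psi$,
which contradicts $\lambda=1$.
\end{proof}

\subsection{Euclidean Space associated to $R$}\label{Space}
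Let $\PP$ be the space of rational functions $\phi$, modulo constants, which have
poles only at the critical points $b$ of $R$, and for which $\phi\,dR$ is
holomorphic at these points. Its dimension is $2n-2$. It is the direct sum of the
subspaces $\PP_b$ of functions with the single pole $b$, and it carries the
nondegenerate symmetric form
\[
(\phi,\tilde\phi):=\sum_b\operatorname{res}_b\phi\,\tilde\phi\,dR .
\]
We add two orthonormal vectors, one for each end of the segment:
\[
\EE:=\PP\oplus\C e_0\oplus\C e_1,\qquad \dim\EE=2n .
\]
The operator $U=U(t)$ multiplies $\PP_b$ by $R(b)$, $e_0$ by $0$, and $e_1$ by
$t$. Let $E$ be the orthogonal projection to $\C e_1$. Let $N$ equal $(t-U)^{-1}$
on $e_1^\perp$, and put $Ne_1=0$. We write $p\wedge q$ for the operator
$e\mapsto p\,(q,e)-q\,(p,e)$. Finally, define an operator $Z$ and a vector
$\chi\in\PP$ by $Ze_0=Ze_1=0$ and
\[
Z\phi:=\frac{R-R(b)}{R'}\,\phi'+\frac\phi2\quad(\phi\in\PP_b),\qquad
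\chi:=\frac1{R'(-1)}\left[\frac{R(x)}{R'(x)(x+1)^2}-\frac1{x+1}\right].
\]

For example, let the critical points $b_j$ be simple and finite, with
$a_j=R(b_j)$ and $r_j=\sqrt{R''(b_j)}$. In the orthonormal basis
$1/(r_j(x-b_j))$ we have $U=\operatorname{diag}(a_1,\dots,a_{2n-2},0,t)$,
$Z_{jj}=0$, and
\[
Z_{ij}=\frac{a_j-a_i}{r_ir_j(b_i-b_j)^2},\qquad
\chi_j=\frac{a_j}{R'(-1)\,r_j(b_j+1)^2}.
\]

\section{Reduction to the Euler Top}
We consider (\ref{PS}) on the variable segment $I_s:=[-1,s]$ and take $t=R(s)$ as
the time. In this section $\lambda\ne0,1,n$.

\subsection{Step 1: Equation of the Second Kind}
We have $(H_Ru)'=(Hu)'+Ku$, where the integral operator $K$ has the symmetric
kernel
\[
K(x,z)=\frac{R'(x)R'(z)}{(R(x)-R(z))^2}-\frac1{(x-z)^2}.
\]
This kernel is holomorphic when $x,z$ lie in the closure of a small convex
neighbourhood $\Omega$ of $I$.

Let $\mathcal A_s$ consist of the functions holomorphic near $I_s$, divided by
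$\sqrt{(x+1)(s-x)}$. Rescale $I_s$ to $I$ and put $x=\cos\vartheta$. Then the
classical formulae
\[
H\sin k\vartheta=-\pi\cos k\vartheta\quad(k\ge1),\qquad
H\,\frac{\cos k\vartheta}{\sin\vartheta}
=\pi\,\frac{\sin k\vartheta}{\sin\vartheta}\quad(k\ge0)
\]
show that the kernel of $\Lambda$ in $\mathcal A_s$ is spanned by
\[
g_0=\sqrt{\frac{s-x}{(s+1)(x+1)}},\qquad g_1=\sqrt{\frac{x+1}{(s+1)(s-x)}} .
\]
They also show that $\Lambda$ maps the bounded elements of $\mathcal A_s$
bijectively to the functions holomorphic near $I_s$. The inverse $G=G_s$ has the
kernel
\[
\frac1{\pi^2}\log\left|\frac{\zeta(x)+\zeta(z)}{\zeta(x)-\zeta(z)}\right|,
\qquad \zeta(x):=\sqrt{\frac{s-x}{x+1}} .
\]
Extend $g_1$ and this kernel by zero outside $I_s$. Differentiating the kernel in
$s$ gives Hadamard's formula
\begin{equation}\label{Had}
\partial_sG=\pi^{-2}g_1\otimes g_1,\qquad G_{-1}=0 .
\end{equation}

Equation (\ref{PS}) on $I_s$ now reads $u+\kappa GKu=0$. By (\ref{Had}), the
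operator $KG$ on the Bergman space of $\Omega$ is an integral of rank one
operators. So it is of trace class. After the substitution $x=-1+(s+1)\tau$ one
sees that it is holomorphic in $s\in\Omega$ and is $O((s+1)^2)$. Its nonzero
eigenvalues are those of the self-adjoint operator $G^{1/2}KG^{1/2}$. Hence the
\emph{spectral determinant}
\begin{equation}\label{Det}
\Delta(t,\lambda):=\det(1+\kappa KG)=\prod_m\frac{\lambda-\lambda_m(s)}{\lambda-1}
\end{equation}
is holomorphic in $t$ near $[0,T]$, and $\Delta(0,\lambda)=1$.

\subsection{Step 2: Functional Equation}
Let $\Phi$ be meromorphic in $\hat\C\setminus I_s$. Suppose that near $I_s$ it
has the form $\Phi=A+S$, where $A$ and $S\sqrt{(x+1)(x-s)}$ are meromorphic. Let
$\mathcal T\Phi:=(R_*\Phi)\circ R-\Phi$ be the sum of the values of $\Phi$ at the
other $n-1$ points of the fibre. It is meromorphic near $I_s$. We call $\Phi$ a
\emph{solution} if
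\begin{equation}\label{FE}
(\lambda-1)A=\mathcal T\Phi .
\end{equation}
Multiplication by $y=R(x)$ and the derivation $\partial_y=R'(x)^{-1}\partial_x$
commute with $\mathcal T$, so they preserve solutions. The $t$-derivative of an
analytic family of solutions is a solution as well.

A solution is \emph{admissible} if $A$ and $S\sqrt{(x+1)(x-s)}$ are holomorphic
near $I_s$, and the poles of $\Phi$ off $I_s$ are those of some $\phi\in\PP$. Its
\emph{polar part} is the vector $\phi+c_0e_0+c_1e_1\in\EE$, where
\[
S=c_0\sqrt\nu\,y^{-1/2}+o(1)\ \ \text{as } y\to0,\qquad
S=c_1\sqrt\nu\,(y-t)^{-1/2}+o(1)\ \ \text{as } y\to t .
\]
Here $\operatorname{Im}y>0$, the powers are principal, and a value of $\sqrt\nu$
is fixed.

\begin{lmm}\label{Adm}
If $\Delta(t,\lambda)\ne0$, then every $e\in\EE$ is the polar part of exactly one
admissible solution $\Phi_e$. It depends meromorphically on $t$ near $(0,T]$.
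\end{lmm}
\begin{proof}
The functions with the required singularities are $\Phi=\phi+\mathcal Cu+c$ with
$u\in\mathcal A_s$ and $c\in\C$. For them $S(x+i0)=\pi i\,u(x)$ and
$A=\phi+Hu+c$.

The function $R_*\phi$ is constant. Indeed, $R_*\phi\,dy$ is the trace of
$\phi\,dR$ and so has no finite poles, while $R_*\phi$ is bounded at infinity by
(\ref{norm}). Therefore (\ref{FE}) implies $\lambda(\phi+Hu)-H_Ru=const$.
Conversely, since $\lambda\ne n$, this relation implies (\ref{FE}) for exactly
one $c$.

Differentiating the relation we get $\Lambda u+\kappa Ku=\nu\phi'$. Together with
the conditions at the ends this is
\begin{equation}\label{Inh}
u+\kappa GKu=\nu G\phi'
-\frac{i c_0}{\pi}\sqrt{\frac{\nu}{R'(-1)}}\;g_0
-\frac{c_1}{\pi}\sqrt{\frac{\nu}{R'(s)}}\;g_1 .
\end{equation}
Applying $K$ gives an equation for $Ku$ with the operator $1+\kappa KG$. Both
claims follow.
\end{proof}

On $\C^n$ consider the form
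\[
J(W,\tilde W):=\sum_kW_k\tilde W_k-\frac1\lambda\sum_kW_k\sum_l\tilde W_l .
\]
To a solution we attach the vector $W(y)=(\Phi(x_1(y)),\dots,\Phi(x_n(y)))$. For
an admissible solution, $W=w^0+w^1/y+\dots$ at infinity.

\begin{lmm}\label{Res}
For the solutions $\Phi_e$ and $\Phi_{\tilde e}$ one has
$(e,\tilde e)=J(w^0,\tilde w^1)+J(w^1,\tilde w^0)$.
\end{lmm}
\begin{proof}
Near $[0,t]$ equation (\ref{FE}) gives $\sum W_k=\lambda A+S$, and therefore
\[
J(W,\tilde W)=(1-\lambda)A\tilde A+\nu^{-1}S\tilde S+\mathcal T(\Phi\tilde\Phi).
\]
The square root has disappeared, so $J(W,\tilde W)$ is a rational function of
$y$. Off $[0,t]$ the sums $\sum W_k$ and $\sum\tilde W_k$ are holomorphic. Hence
the critical points contribute $(\phi,\tilde\phi)$ to the sum of the finite
residues of $J(W,\tilde W)\,dy$, and the two ends contribute
$c_0\tilde c_0+c_1\tilde c_1$. This sum equals the coefficient of $1/y$ at
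infinity.
\end{proof}

\subsection{Step 3: Differential Equations}
Let $e$ lie in one of the summands $\PP_b$, $\C e_0$, $\C e_1$, and let $Ue=ae$.
The operator $(y-a)\partial_y$ does not raise the order of the singularity of
$\Phi_e$ at the point which carries $e$. At the other critical points and ends
$\Phi_e$ is bounded, and $\partial_y$ creates only admissible singularities
there. So we may define a linear operator $V=V(t)$ on $\EE$ by
\begin{equation}\label{defV}
\Phi_{Ve}=\bigl((y-a)\partial_y+\tfrac12\bigr)\Phi_e .
\end{equation}
At infinity this operation sends $(w^0,w^1)$ to $(w^0/2,-w^1/2)$. By
Lemma~\ref{Res}, \emph{$V$ is skew-symmetric}. When $t$ is not a critical value,
put
\begin{equation}\label{Bh}
B:=(NVe_1)\wedge e_1=NVE+EVN,\qquad h:=-(Ve_1,NVe_1).
\end{equation}
Let $F=F(x,t)$ be the covector $e\mapsto\Phi_e(x)$, and let $Y:=\partial_xF$.

\begin{lmm}\label{ODE}
With a dot denoting $\partial_t$,
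\begin{equation}\label{Top}
\dot V=[B,V],
\end{equation}
\begin{equation}\label{Lin}
\dot Y=-Y\left(\frac{(V-\frac32)E}{R(x)-t}+B\right).
\end{equation}
\end{lmm}
\begin{proof}
In this proof a prime means $\partial_y$. Definition (\ref{defV}) and its
derivative read
\begin{equation}\label{Fuchs}
F'(y-U)=F(V-\tfrac12),\qquad F''(y-U)=F'(V-\tfrac32).
\end{equation}

If $e\perp e_1$, then at the moving end $S=\sqrt\nu\,\ell(e)(y-t)^{1/2}+\dots$
Comparing the $e_1$-components of the polar parts in (\ref{defV}), we get
\begin{equation}\label{ell}
\ell(e)=2(e_1,VNe).
\end{equation}
Hence $\dot\Phi_e$ is admissible, with polar part $-\frac12\ell(e)e_1=-EVNe$.

The solution $\dot\Phi_{e_1}+\Phi'_{e_1}$ is bounded at the moving end. Elsewhere
it has the singularities of $\Phi'_{e_1}=(\Phi_{Ve_1}-\frac12\Phi_{e_1})/(y-t)$.
So it is admissible, with polar part $-NVe_1$. By the uniqueness in Lemma
\ref{Adm},
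\begin{equation}\label{Fdot}
\dot F=-F'E-FB .
\end{equation}
Differentiating in $y$ and using (\ref{Fuchs}) gives (\ref{Lin}), since
$Y=R'(x)F'$.

Now differentiate the first identity in (\ref{Fuchs}) in $t$. We have $\dot U=E$
and $[U,B]=[E,V]$. So by (\ref{Fuchs}) and (\ref{Fdot}) the left side becomes
\[
-F'E(V-\tfrac12)-F(V-\tfrac12)B,
\]
and the right side becomes
\[
-F'E(V-\tfrac12)-FB(V-\tfrac12)+F\dot V .
\]
The map $e\mapsto\Phi_e$ is injective, and (\ref{Top}) follows.
\end{proof}

\section{Statement of the main result}

\subsection{Solution of the Equation}
Equation (\ref{Top}), with $B$ from (\ref{Bh}), is a nonautonomous Euler top in
$so(\EE)$. Its coefficients involve only the critical values of $R$ and do not
contain $\lambda$. We impose the following conditions as $t\to0$:
\begin{equation}\label{IniV}
V=Z+\frac i2\,e_0\wedge e_1-\frac{\sqrt{\nu t}}2\;\chi\wedge(e_1+ie_0)+O(t),
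\end{equation}
\begin{equation}\label{IniY}
Y(\phi+c_0e_0+c_1e_1)=\phi'(x)
-\frac{(c_1+ic_0)\sqrt{\nu t}}{2R'(-1)(x+1)^2}+O(t).
\end{equation}
Here $x$ is a parameter with $R(x)\notin[0,T]$.

\begin{thrm}\label{T1}
Let $R$ satisfy (\ref{norm}) and let $\lambda\ne1$. Equations (\ref{Top}),
(\ref{Lin}) have exactly one solution in power series of $\sqrt t$ satisfying
(\ref{IniV}), (\ref{IniY}). The series converge, and they continue
meromorphically to a neighbourhood of $(0,T]$. Put $\psi(x,t):=Ye_1$.
\begin{enumerate}
\item The spectral determinant of PS-$n$ is
\begin{equation}\label{Tau}
\prod_m\frac{\lambda-\lambda_m}{\lambda-1}=
\left(\frac{T^2}{4R'(-1)R'(1)}\right)^{1/8}
\exp\int_0^T\Bigl(h(t)-\frac1{4t}\Bigr)dt,
\end{equation}
where the path goes around the poles of $h$. The number $\lambda$ is an
eigenvalue if and only if $h$ has a pole at $t=T$; the right side is then
understood as its limit $0$.
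\item If $\lambda$ is an eigenvalue, then $\psi$ has a pole at $t=T$. Its leading
Laurent coefficient, as a function of $x$, is $(\mathcal Cu)'(x)$ for an
eigenfunction $u$.
\item All the eigenfunctions, including those of multiple eigenvalues, are given
by the residues in $\lambda$ of
\begin{equation}\label{Gen}
\lambda\sum_m\frac{(\mathcal Cu_m)'(x)\,(\mathcal Cu_m)'(z)}{\lambda-\lambda_m}
=\int_0^T\psi(x,t)\,\psi(z,t)\,dt,\qquad\lambda\notin\mathbb R .
\end{equation}
\end{enumerate}
\end{thrm}

The function $u$ is recovered from $\mathcal Cu$ by the Sokhotski--Plemelj
formula.

\subsection{Nature of the Solution}
We say that a germ $u$ \emph{reduces to order $d$} if it lies in the last field
of a tower $\C(x)=K_0\subset K_1\subset\dots\subset K_r$ of differential fields
of meromorphic germs, with each step of transcendence degree at most $d$. In other
words, we may repeatedly adjoin solutions of algebraic differential equations of
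order at most $d$, with coefficients already constructed. For $d=2$ this allows
algebraic operations, quadratures, elliptic functions, projective structures on
algebraic curves, Painlev\'e transcendents, and their compositions.

\begin{thrm}\label{T2}
Let $R$ satisfy (\ref{norm}) and let $u$ be any eigenfunction of PS-$n$. As a
function of $y$, it satisfies an irreducible Fuchsian equation of order $n$ with
differential Galois group $O_n(\C)$. Moreover:
\begin{enumerate}
\item the least order of an algebraic differential equation for $u$ is $n-1$;
\item $u$ is Liouvillian (expressible by quadratures) if and only if $n=2$;
\item $u$ reduces to order two if and only if $n\le4$. If $n\ge5$ and $u$ reduces
to order $d$, then $d\ge\max(3,\lfloor n/2\rfloor)$.
\end{enumerate}
\end{thrm}

An analytic germ in one or several variables is \emph{differentially algebraic}
if it and all its partial derivatives generate a field of finite transcendence
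degree. The classical functions of Umemura have this property, and so do the
eigenvalues of PS-2 as functions of the coefficients of $R$.

\begin{thrm}\label{T3}
Let $m\ge1$ and let $\lambda_m(c)$ be the $m$-th largest eigenvalue for
$R=(x+c)^3$. For $c>1$ close to $1$ it is simple and analytic in $c$, and it
satisfies no algebraic differential equation.

Consequently, for every $n\ge3$ its continuation to the nearby rational functions
of degree at most $n$ is not a differentially algebraic function of their
coefficients.
\end{thrm}

The three theorems are proved in Sect.~\ref{P1}, \ref{P2} and \ref{P3}.

\subsection{Corollaries}
{\bf 1.} \emph{The poles of the top count the eigenvalues.} Let $\lambda>1$. The
number of eigenvalues greater than $\lambda$ equals the number of poles of $h$ in
$(0,T)$. Here a pole $t=R(s)$ is counted with the multiplicity of $\lambda$ as an
eigenvalue on $I_s$. For all but countably many $\lambda$ these multiplicities
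equal one. For $\lambda<1$ the same holds for the eigenvalues less than
$\lambda$.

\begin{proof}
We argue as in the Morse index theorem. By the minimax principle the $m$-th
eigenvalue above $1$ on $I_s$ (set equal to $1$ if absent) is continuous and
nondecreasing in $s$. It tends to $1$ as $s\to-1$.

Suppose it takes the same value, greater than $1$, at $s<s'$. Take a combination
of the first $m$ eigenfunctions on $I_s$ which is orthogonal to the first $m-1$
eigenfunctions on $I_{s'}$. It is an eigenfunction on $I_{s'}$ vanishing on
$(s,s')$, which contradicts analyticity. So each eigenvalue greater than
$\lambda$ has passed the level $\lambda$ exactly once. By Theorem \ref{T1} the
passages occur at the poles of $h$. The case $\lambda<1$ is the same.

By Rellich's theorem the eigenvalues form analytic branches $\mu(s)$, and we have
just seen that these are nonconstant. Suppose a branch has multiplicity $k$
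identically. Then for generic $s$ the $s$-derivative of the resolvent has a
double pole at $\lambda=\mu(s)$ whose coefficient has rank $k$. By formula
(\ref{Krein}) below this derivative has rank one, so $k=1$. Distinct branches
meet only at isolated points.
\end{proof}

\noindent{\bf 2.} \emph{The product of all the eigenvalues is elementary:}
\[
\prod_m\lambda_m=\left(\frac{(R(1)-R(-1))^2}{4R'(-1)R'(1)}\right)^{1/8}.
\]
Indeed, for $\lambda=0$ the top is at rest, $V=Z+\frac i2e_0\wedge e_1$, and
$h=1/(4t)$.

\section{Proof of Theorem \ref{T1}}\label{P1}
Take $V$ and $Y$ from Sect.~3. They are determined by the solutions of
(\ref{Inh}) and do not involve the additive constant $c$ of Lemma \ref{Adm}. So
they extend continuously to $\lambda=0$ and $\lambda=n$, which are not
eigenvalues. We may therefore assume $\lambda\ne0,n$.

\subsection{Initial Conditions}
Rescale $I_s$ to a fixed segment. Equation (\ref{Inh}) shows that $V$ and $Y$ are
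convergent power series in $\sqrt t$. The term $\kappa GKu$ gives a relative
correction $O(t^2)$.

For $\phi\in\PP$ we get $\Phi_\phi=\phi+const+O(t^2)$ away from $x=-1$. So the
$\PP$-block of $V$ is $Z+O(t)$. Since
$\int g_0\,dx=\int g_1\,dx=\frac\pi2\sqrt{s+1}$, we also have, away from $x=-1$,
\[
\Phi_{c_0e_0+c_1e_1}=const+
\frac{(c_1+ic_0)\sqrt{\nu t}}{2R'(-1)(x+1)}+O(t^{3/2}).
\]
This proves (\ref{IniY}). By (\ref{defV}) it also shows that the
$\PP$-components of $Ve_1$ and $Ve_0$ are $-\frac12\sqrt{\nu t}\,\chi$ and
$-\frac i2\sqrt{\nu t}\,\chi$, up to $O(t^{3/2})$.

Finally, at the fixed end the solution $\Phi_{e_1}$ has
$S=-i\sqrt\nu\,t^{-1}(1+O(t))\,y^{1/2}+\dots$ Applying $(y-t)\partial_y$ gives
$(e_0,Ve_1)=\frac i2+O(t)$. The remaining entries follow by skew-symmetry, and
(\ref{IniV}) is proved.

For uniqueness put $\omega:=(e_0,Ve_1)$. Since $0$ is not a critical value, the
equations have the form
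\[
t\dot V=\omega\,[e_0\wedge e_1,V]+t\,(\dots),\qquad
t\dot Y=-\omega\,Y\,(e_0\wedge e_1)+t\,(\dots),
\]
where the omitted factors are holomorphic in $t,V,Y$. The matrix $V(0)$ commutes
with $e_0\wedge e_1$. So at $t=0$ the linearization of the first right side in
$V$, and of the second in $Y$, has only the eigenvalues $0,\pm\frac12$. Hence the
coefficients of $t^{j/2}$ with $j\ge2$ are determined recursively.

\subsection{The Determinant}
Put $f:=(1+\kappa GK)^{-1}g_1$. By (\ref{Inh}) the density of $\Phi_{e_1}$ is
\begin{equation}\label{ue1}
u=-\pi^{-1}\sqrt{\nu/R'(s)}\;f .
\end{equation}
By (\ref{Had}) and (\ref{Det}),
\begin{equation}\label{dlog}
\partial_s\log\Delta=\kappa\pi^{-2}\langle g_1,Kf\rangle .
\end{equation}

We expand $f$ in $\epsilon=s-x$ in two ways. Integrating (\ref{Had}) gives
$G\varphi=2\pi^{-2}\langle g_1,\varphi\rangle\sqrt\epsilon+O(\epsilon^{3/2})$ for
holomorphic $\varphi$. Since $f=g_1-\kappa GKf$, we obtain
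\[
\sqrt\epsilon\,f=1-\Bigl(\frac1{2(s+1)}+2\,\partial_s\log\Delta\Bigr)\epsilon+\dots
\]
On the other hand, write $S=\sqrt\nu\,[(y-t)^{-1/2}+\gamma(y-t)^{1/2}+\dots]$ for
$\Phi_{e_1}$. By (\ref{defV}) and (\ref{ell}), $\gamma=\ell(Ve_1)=2h$. Therefore
$f=\sqrt{R'(s)}\,[(t-y)^{-1/2}-2h\,(t-y)^{1/2}+\dots]$, that is,
\[
\sqrt\epsilon\,f=1+\Bigl(\frac{R''(s)}{4R'(s)}-2hR'(s)\Bigr)\epsilon+\dots
\]
Comparing the two expansions,
\[
\partial_s\log\Delta=hR'(s)-\frac{R''(s)}{8R'(s)}-\frac1{4(s+1)} .
\]
So the poles of $h$ on $(0,T]$ are exactly the zeros of $\Delta$. Integration,
starting from $\Delta(0,\lambda)=1$, gives (\ref{Tau}).

\subsection{The Eigenfunctions}
Let $\Delta(T,\lambda)=0$. By (\ref{dlog}) the meromorphic vector function
$Kf=(1+\kappa KG)^{-1}Kg_1$ has a pole at $s=1$. Its leading coefficient
$\varphi$ satisfies $(1+\kappa KG)\varphi=0$. Hence the leading coefficient
$-\kappa G\varphi$ of $f$ is a nonzero eigenfunction. With (\ref{ue1}) this proves
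the second statement.

For nonreal $\lambda$ the resolvent $\mathcal G:=(1+\kappa GK)^{-1}G$ exists for
all $s\in(-1,1]$. By (\ref{Had}),
\begin{equation}\label{Krein}
\partial_s\mathcal G=(1+\kappa GK)^{-1}\,\partial_sG\,(1+\kappa KG)^{-1}
=\pi^{-2}f\otimes f .
\end{equation}
In terms of the density (\ref{ue1}) this says
$\nu\,\partial_t\mathcal G=u\otimes u$. At $s=1$ the spectral theorem gives
$\nu\mathcal G=\lambda\sum_mu_m\otimes u_m/(\lambda-\lambda_m)$. Integrate over
$t$ and apply $\partial\mathcal C$ in both variables. This gives (\ref{Gen}). By
Lemma \ref{Loc} no eigenfunction belongs to the excluded value $\lambda=1$.
\qed

\section{Proof of Theorem \ref{T2}}\label{P2}

\subsection{Monodromy Generators}
The eigenfunction gives a nonzero admissible solution $\Phi=\mathcal Cu+c$ with
zero polar part. Its vector $W(y)$ is bounded. Suppose $y$ crosses $(0,T)$ while
$x_k(y)$ crosses $I$. By (\ref{FE}) the analytic continuation of $W$ is then
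$\mathbf D_kW$, where $\mathbf D_k$ replaces $W_k$ by
$-W_k+2\kappa\sum_{l\ne k}W_l$. This is the $J$-orthogonal reflection in the
coordinate vector $\varepsilon_k$. So $W$ continues along all paths avoiding $0$,
$T$ and the critical values. Its monodromy group $\Gamma$ lies in $O(J)$.

Choose a base point just above $[0,T]$, with $x_1$ near $I$. Take simple loops
whose tails avoid $[0,T]$ and reach the points of this segment along its upper
bank. Their monodromy is as follows.
\begin{itemize}
\item The loop around $0$ gives $\mathbf D_1$, by (\ref{norm}).
\item The loop around a critical value $a\ne T$ gives the corresponding
permutation $\pi$ of the sheets. If $a\in(0,T)$, the loop crosses the segment
twice; but then $\pi$ fixes the index $1$, and $\mathbf D_1\pi\mathbf D_1=\pi$.
\item The loop around $T$ gives $\mathbf D_1$ times the permutation at $T$.
\end{itemize}
Thus $\Gamma$ contains $\mathbf D_1$ and the monodromy group of $R$. The latter
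is transitive, so $\Gamma$ contains
$\Gamma_0:=\langle\mathbf D_1,\dots,\mathbf D_n\rangle$.

\subsection{Zariski Closure}
Density theorems for reflection groups are well known \cite{BH}. In our case
there is a short direct proof.

By Lemma \ref{Loc} the form $J$ is real of signature $(n-1,1)$, and
$J(\varepsilon_k,\varepsilon_k)\ne0$. A subspace invariant under $\mathbf D_k$
either contains $\varepsilon_k$ or is orthogonal to it. Since
$J(\varepsilon_k,\varepsilon_l)=-1/\lambda\ne0$ for $k\ne l$, the group
$\Gamma_0$ is irreducible on $\C^n$. Its invariant form is therefore unique up to
a factor. This form is indefinite, so the real group $\Gamma_0$ is infinite.

Let $\mathfrak g\ne0$ be the Lie algebra of the Zariski closure of $\Gamma_0$. We
claim that $\mathfrak g=so(J)$. For $n=2$ this is clear. Let $n\ge3$. All
permutations normalize $\Gamma_0$, so $\mathfrak g$ is an $S_n$-submodule of
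\[
so(J)={\textstyle\bigwedge^2}\C^n=(\mathbf 1\wedge\Sigma)\oplus{\textstyle\bigwedge^2}\Sigma,
\qquad \mathbf 1:=(1,\dots,1),\quad\Sigma:=\mathbf 1^\perp .
\]
The two summands are irreducible and not isomorphic. The first is not a
subalgebra, since its brackets span the second. The second has the common kernel
$\C\mathbf 1$, which is not $\Gamma_0$-invariant. This proves the claim. As
$\Gamma$ contains reflections, it is Zariski dense in $O(J)$.

\subsection{Galois Theory}
We use Picard--Vessiot theory \cite{PS}; compare \cite{Si} for solvability by
linear equations of the second order.

The values of a germ of $W$ span a nonzero $\Gamma$-invariant subspace. So the
components of $W$ are linearly independent. They are bounded near the singular
points, and hence they form a fundamental system of a Fuchsian equation of order
$n$. By Schlesinger's density theorem the Galois group of its Picard--Vessiot
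field $\mathcal L$ over $\C(y)$ is $O(J)$. Equation (\ref{FE}) gives
\[
u=\frac{\nu}{\pi i}\,J(\varepsilon_1,W(y+i0)).
\]
So $u$ is a solution whose stabilizer is that of a nonisotropic vector. This
stabilizer has codimension $n-1$. Hence $u$ and its derivatives generate a field
of transcendence degree $n-1$ over $\C(y)$, which is statement 1.

A nonzero solution of an irreducible equation is Liouvillian exactly when the
identity component of the Galois group is solvable. This is statement 2.

For $n\le4$ the Lie algebra is $\C$, $sl_2$ or $sl_2\oplus sl_2$. So $SO_n$ has a
chain of closed subgroups, each of codimension one in the previous one, ending
with a finite group. By the Galois correspondence $u$ reduces even to order one.

Let $n\ge5$ and let $u\in K_r$ for a tower of order $d$. Let $\Gamma_j$ be the
Galois group of $\mathcal LK_j$ over $K_j$, for $j=1,\dots,r$. Its dimension is
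the transcendence degree of this extension, so it drops by at most $d$ at each
step of the tower. The Galois group over $K_0$ contains $SO_n$, while $\Gamma_r$
fixes $u$. Hence $SO_n$ has a proper closed subgroup of codimension at most $d$.

Since $so_n$ is simple, $SO_n$ acts on the quotient space with finite kernel. A
maximal torus then has an orbit of dimension $\lfloor n/2\rfloor$, so
$d\ge\lfloor n/2\rfloor$. By Lie's classification, the only simple complex Lie
algebras acting transitively in dimension one or two are $sl_2$ and $sl_3$. So
$d\ge3$.
\qed

\section{Proof of Theorem \ref{T3}}\label{P3}
Put $(x+c)^3=(c-1)^3e^\tau$, where $0\le\tau\le L:=3\log\frac{c+1}{c-1}$. In the
variable $\tau$ the two half-planes become strips of widths $3\pi$ and $\pi$. So
the eigenvalues are the critical values of
$\int\sigma\rho|\hat u|^2d\xi\big/\int\rho|\hat u|^2d\xi$ on the functions
$u\in H^{1/2}(\mathbb R)$ supported in $[0,L]$. Here
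\[
\rho(\xi)=\xi\coth3\pi\xi,\qquad
\sigma(\xi)=\frac{\tanh3\pi\xi}{\tanh\pi\xi}
=1+\frac2{2\cosh2\pi\xi-1}=3-8\pi^2\xi^2+\dots
\]
Differentially algebraic germs are closed under field operations, composition and
inversion. So we may regard $\lambda_m$ as a function of $L$. We find it up to an
exponentially small error as $L\to\infty$. The constants below may depend on $m$.

\subsection{Rough Asymptotics}
As in \cite{KMS},
\begin{equation}\label{rough}
3-\lambda_m(L)\sim8\pi^2(\pi m/L)^2 .
\end{equation}
To see this, rescale to $[0,1]$. The numbers $L^2(3-\lambda_m)$ are the minimax
values of $\int q_L\rho_L|\hat u|^2\big/\int\rho_L|\hat u|^2$, where
$\rho_L=\rho(\xi/L)\ge\rho(0)$ and $q_L=L^2(3-\sigma(\xi/L))$. We have
$\rho_L\to\rho(0)$ and $q_L\to8\pi^2\xi^2$ locally uniformly. Moreover,
\[
q_L\rho_L\le C\xi^2,\qquad q_L\ge C^{-1}\min(\xi^2,L^2).
\]
The first inequality and the test functions $\sin\pi j\tau$ give the upper bound
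in (\ref{rough}). By the second, normalized functions with bounded quotient have
$\int_{|\xi|>X}\rho_L|\hat u|^2=O(X^{-2})$ for $L>X$. So along a subsequence the
first $m$ eigenfunctions converge in $L^2$ to nonzero orthogonal functions. By
Fatou's lemma the limits lie in $H^1_0(0,1)$, and the lower bound follows.

In particular, for large $L$ the eigenvalue $\lambda_m$ is simple, at distance at
least $C^{-1}L^{-2}$ from the rest of the spectrum.

\subsection{Quantization Rule}
Let $k>0$ be small. Let $P$ be the convolution operator with the symbol
$p=\rho\cdot(\sigma(k)-\sigma)$. This symbol has order one and is holomorphic for
$|\operatorname{Im}\xi|<\frac13$. Explicitly,
\[
p(\xi)=4(\sigma(k)-1)\,
\frac{\xi\cosh\pi\xi\;\sinh\pi(\xi-k)\,\sinh\pi(\xi+k)}{\sinh3\pi\xi}.
\]
With $z=i\xi$, the reflection formula for the gamma function gives the
Wiener--Hopf factorization $p=(1-\sigma(k))(z^2+k^2)M(z)M(-z)$, where
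\[
M(z):=\frac{\Gamma(z+\frac13)\,\Gamma(z+\frac23)\,\Gamma(z+1)}
{\Gamma(z+\frac12)\,\Gamma(z+1+ik)\,\Gamma(z+1-ik)} .
\]
For $\operatorname{Re}z\ge-\frac14$ the function $M$ has no zeros or poles, and
$|M|\asymp(1+|z|)^{-1/2}$ uniformly in $k$. By the duplication formula,
\begin{equation}\label{Q}
M(ik)=\sqrt\pi\,4^{-ik}Q(ik),\qquad
Q(z):=\frac{\Gamma(z+\frac13)\,\Gamma(z+\frac23)}{\Gamma(z+\frac12)^2}.
\end{equation}
Put $\theta(k):=-\arg M(ik)$. This is an odd function, analytic at $0$. Define
\[
r(\tau):=\frac1{2\pi i}\int_{\operatorname{Re}z=-1/4}
\frac{k\,|M(ik)|\,e^{z\tau}\,dz}{(z^2+k^2)M(z)} .
\]
This function has three properties.
\begin{itemize}
\item The norm of $e^{\tau/4}r$ in $H^{1/2}$ is bounded uniformly in $k$, because
the integrand is $O(|z|^{-3/2})$.
\item For $\tau\le0$ we have $r(\tau)=-\sin(k\tau+\theta)$. To see this, move the
contour to the right.
\item For $\tau>0$ we have $Pr=0$. Indeed, the transform of $Pr$ is a multiple of
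$M(-z)$, which is holomorphic and bounded to the left of the contour.
\end{itemize}

Now determine $k=k_m(L)$, a convergent power series in $1/L$, by
\begin{equation}\label{quant}
kL+2\theta(k)=\pi m .
\end{equation}
Let $\tilde r$ be $r$ multiplied by a smooth cutoff which equals $1$ for
$\tau\le L-1$ and $0$ for $\tau\ge L$. Then
$\|\tilde r-r\|_{H^{1/2}}=O(e^{-L/4})$. By (\ref{quant}) the function
\[
u(\tau):=\sin(k\tau+\theta)+\tilde r(\tau)+(-1)^{m+1}\tilde r(L-\tau)
\]
vanishes outside $[0,L]$. Its norm is bounded below. Since $P$ annihilates the
sine, on $(0,L)$ the function $Pu$ coincides with $P$ applied to a function of
$H^{1/2}$-norm $O(e^{-L/4})$. By self-adjointness some eigenvalue lies within
$O(e^{-L/4})$ of $\mu_m(L):=\sigma(k_m(L))$. By (\ref{rough}) it is $\lambda_m$.
Thus
\begin{equation}\label{close}
\lambda_m(L)-\mu_m(L)=O(e^{-L/4}).
\end{equation}

The derivatives of this difference are exponentially small too. After rescaling
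to $[0,1]$, both symbols are holomorphic in $L$. When $L$ is replaced by a nearby
complex number $L'$, they change by $O(|L'-L|/L)\,\rho_L$. The spectral gap is at
least $C^{-1}L^{-2}$. So $\lambda_m$ is holomorphic and bounded in a disc
$|L'-L|<\delta/L$, with $\delta>0$ fixed. By the two-constants theorem and
(\ref{close}), the difference $\lambda_m-\mu_m$ is exponentially small in the disc
of half that radius. Cauchy's estimates give the claim.

\subsection{Transcendence}
Suppose that $\lambda_m(L)$ satisfies a nontrivial polynomial differential
equation. Substitute $\mu_m$ into it. The result is meromorphic at $L=\infty$ and
exponentially small, so it vanishes. Thus $\mu_m$ is differentially algebraic.
Then so are $k_m(L)$, its inverse function, and, by (\ref{quant}), $\theta(k)$.

By (\ref{Q}) the quotient $Q(z)/Q(-z)$ is differentially algebraic. The product
$Q(z)Q(-z)$ is a trigonometric function. Hence $Q$ itself is differentially
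algebraic. However,
\[
Q(z+1)=b(z)Q(z),\qquad b(z)=\frac{(z+\frac13)(z+\frac23)}{(z+\frac12)^2}.
\]
We use the following extension of H\"older's theorem \cite[Corollary 3.4]{HS}:
\emph{if $b$ is rational, a nonzero meromorphic solution of $Q(z+1)=b(z)Q(z)$ on
$\C$ is differentially algebraic only if $b(z)=C\,\beta(z+1)/\beta(z)$ with a
constant $C$ and a rational function $\beta$.} Such a function $b$ has as many
zeros as poles in each class modulo $\mathbb Z$. Ours does not, which is a
contradiction.

Finally, a simple eigenvalue is analytic in the coefficients of the numerator and
the denominator of $R$. Consider the ring generated by these coefficients, the
eigenvalue and all its partial derivatives. Restriction to the curve $R=(x+c)^3$
is a homomorphism of this ring, so it does not increase the transcendence degree.
The second statement of the theorem follows from the first.
\qed

\section{Conclusion}
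Elliptic integrals in degree two and projective structures in degree three
reflect the commutativity of $SO_2$ and the isomorphism $so_3\cong sl_2$. The
isomorphism $so_4\cong sl_2\oplus sl_2$ is the last coincidence of this kind,
while the Euler top solves the equation in every degree.

We have not treated the equations in which both ends of the segment lie over
critical values. Also, unlike the membranes of \cite{B10}, our representation
does not count the zeros of an eigenfunction. That question remains open for
$n\ge4$.

\begin{thebibliography}{99}
\bibitem{B0} Bogatyrev A.B. {\it The discrete spectrum of the problem with a pair
of Poincar\'e--Steklov operators} // Doklady RAS 358:3 (1998), 295--298.

\bibitem{B98} Bogatyrev A.B. {\it A geometric method for solving a series of
integral Poincar\'e--Steklov equations} // Math. Notes 63:3 (1998), 302--310.

\bibitem{B00} Bogatyrev A.B. {\it Poincar\'e--Steklov integral equations and the
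Riemann monodromy problem} // Funct. Anal. Appl. 34:2 (2000), 86--97.

\bibitem{B01} Bogatyrev A.B. {\it PS$_3$ integral equations and projective
structures on Riemann surfaces} // Sb. Math. 192:4 (2001), 479--514.

\bibitem{B09} Bogatyrev A.B. {\it Poincar\'e--Steklov integral equations and
moduli of pants} // Analysis and Mathematical Physics, Birkh\"auser, 2009,
21--48. See also arXiv:math/0611851.

\bibitem{B10} Bogatyrev A.B. {\it Pictorial representation for antisymmetric
eigenfunctions of PS-3 integral equations} // Math. Phys. Anal. Geom. 13:2
(2010), 105--143; arXiv:0711.1767.

\bibitem{BH} Benoist Y., de la Harpe P. {\it Adh\'erence de Zariski des groupes
de Coxeter} // Compositio Math. 140 (2004), 1357--1366.

\bibitem{Du} Dubrovin B. {\it Geometry of 2D topological field theories} //
Lecture Notes in Math. 1620 (1996), 120--348.

\bibitem{HS} Hardouin C., Singer M.F. {\it Differential Galois theory of linear
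difference equations} // Math. Ann. 342 (2008), 333--377.

\bibitem{HI} Harnad J., Its A.R. {\it Integrable Fredholm operators and dual
isomonodromic deformations} // Comm. Math. Phys. 226 (2002), 497--530.

\bibitem{JMMS} Jimbo M., Miwa T., M\^ori Y., Sato M. {\it Density matrix of an
impenetrable Bose gas and the fifth Painlev\'e transcendent} // Physica D 1
(1980), 80--158.

\bibitem{KMS} Kac M., Murdock W.L., Szeg\H o G. {\it On the eigenvalues of
certain Hermitian forms} // J. Rational Mech. Anal. 2 (1953), 767--800.

\bibitem{KK} Kokotov A., Korotkin D. {\it Isomonodromic tau-function of Hurwitz
Frobenius manifolds and its applications} // arXiv:math-ph/0310008.

\bibitem{Kr} Krein M.G. {\it On a new method of solving linear integral equations
of the first and second kinds} // Dokl. Akad. Nauk SSSR 100 (1955), 413--416.

\bibitem{PS} van der Put M., Singer M.F. {\it Galois Theory of Linear
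Differential Equations}. Springer, 2003.

\bibitem{Si} Singer M.F. {\it Solving homogeneous linear differential equations
in terms of second order linear differential equations} // Amer. J. Math. 107
(1985), 663--696.

\bibitem{TW} Tracy C.A., Widom H. {\it Fredholm determinants, differential
equations and matrix models} // Comm. Math. Phys. 163 (1994), 33--72.
\end{thebibliography}
\end{document}
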